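\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{star}}

\title{Whitney's theorems for measured graphs:\\ rigidity from hyperfiniteness alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borb\'enyi, Terlov and T\'oth extended Whitney's rigidity and $2$-isomorphism theorems to graphings, for edge bijections that preserve the edge measure, the cycles and the hyperfinite subgraphs. We strengthen both theorems. First, we determine exactly when the hyperfinite subgraphs alone suffice for rigidity. Every nonsingular edge bijection that preserves them is induced by an isomorphism if and only if the graph is nowhere hyperfinite and weakly $3$-connected. This holds for all locally countable Borel graphs with a non-atomic quasi-invariant measure, with any number of ends. Second, we show that every weak isomorphism of graphings is implemented by a single locally finite sequence of Whitney operations, which answers a question of the same authors.

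The main tool is a maximal hyperfinite subgraph that can be shrunk to arbitrarily small measure without disconnecting its components. As a finite application, $3$-connected bounded-degree expanders are asymptotically determined by their hyperfinite subgraphs.
\end{abstract}

\section{Introduction and main results}

A \textbf{graphing} is a locally finite, measure-preserving Borel graph; we assume that its vertex and edge measures are finite. Lov\'asz \cite{Lov24} associated a cycle matroid with every graphing, and its independent sets are the hyperfinite forests \cite{BBLT}. How much of the graphing does this matroid remember? For finite graphs the answer is due to Whitney \cite{Whi33}, and for graphings to Borb\'enyi, Terlov and T\'oth \cite{BTT}. We show that much less information is needed, in a much larger class of graphs.

\subsection{Weak isomorphisms and $h$-isomorphisms}

Whitney proved that a cycle-preserving bijection between the edge sets of two finite graphs is a composition of splits, joins and twists, and that it comes from an isomorphism if one of the graphs is $3$-connected. In \cite{BTT}, a Borel bijection between the edge sets of two graphings is called a \textbf{weak isomorphism} if it preserves three things in both directions: the edge measure, the cycles, and the hyperfinite edge sets. We keep only the last. Hyperfiniteness depends on the measure only through its null sets, so the natural setting is wider than that of graphings.

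A \textbf{measured graph} $\cG=(X,E,\mu)$ is a simple Borel graph on a standard Borel space, with countable degrees and no isolated vertices, together with a finite measure $\mu$ such that the union of the components meeting a null set is null. An edge set is \textbf{null} if its set of endpoints is. It is \textbf{hyperfinite} if, off a null set, it is an increasing union of Borel edge sets with finite components. The \textbf{hyperfinite part} of $\cG$ is the essentially largest hyperfinite union of components, and $\cG$ is \textbf{nowhere hyperfinite} if this part is null. \emph{All sets and maps are Borel, and all statements are meant modulo null sets.}

\begin{defn}
An \textbf{$h$-isomorphism} from $\cG_1$ to $\cG_2$ is a bijection $\fg:E_1\to E_2$ that preserves null sets and hyperfinite sets in both directions. It is \textbf{induced by an isomorphism} if $\fg(xy)=h(x)h(y)$ for a nonsingular bijection $h:X_1\to X_2$.
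\end{defn}

Let $w_x(y)$ be the Radon--Nikodym cocycle of $\cG$, that is, the weight of $y$ relative to a vertex $x$ in the same component. A subset $C$ of the component is \textbf{light} if $w_x(C):=\sum_{y\in C}w_x(y)$ is finite, and \textbf{heavy} otherwise. We call $\cG$ \textbf{weakly $k$-connected} if deleting fewer than $k$ vertices leaves only heavy components. In a graphing $w\equiv1$, light means finite, and this is the definition used in \cite{BTT}.

\subsection{Measurable Whitney rigidity}

\begin{thm}[Rigidity from hyperfiniteness]\label{thm:rigid}
For a measured graph $\cG_1$ with non-atomic measure, the following are equivalent:
\begin{enumerate}
\item $\cG_1$ is nowhere hyperfinite and weakly $3$-connected;
\item every $h$-isomorphism from $\cG_1$ to a measured graph is induced by an isomorphism.
\end{enumerate}
\end{thm}

The rigidity theorem \cite[Theorem 1.2]{BTT} gives the conclusion of (2) for weak isomorphisms of weakly $3$-connected, infinitely-ended graphings, all of which satisfy (1). Theorem~\ref{thm:rigid} removes the assumptions on the ends, on the degrees and on the invariance of the measure, as well as the requirement that $\fg$ preserve cycles and edge measure. It applies, for example, to the one-ended graphings given by free measure-preserving actions of $F_2\times\Z$ with its standard generators. It also applies to the graph that joins all equivalent pairs of a nowhere hyperfinite nonsingular countable equivalence relation.

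On the hyperfinite part, hyperfiniteness carries no information and cycles are needed. The next result extends \cite[Theorem 1.3]{BTT} from graphings to measured graphs.

\begin{thm}[General rigidity]\label{thm:general}
Let $\cG_1$ be a weakly $3$-connected measured graph whose hyperfinite part has $3$-connected components. Every $h$-isomorphism from $\cG_1$ that preserves cycles in both directions is induced by an isomorphism.
\end{thm}

\subsection{Classification by measurable Whitney operations}

Six operations on graphings are introduced in \cite{BTT}: splits, joins and twists, each in a finite and a $2$-ended version (see Section~\ref{sec:class}). A sequence of operations is \textbf{locally finite} if almost every vertex is affected finitely many times. By \cite[Theorem 1.4]{BTT}, every weak isomorphism is implemented by a finite composition of such sequences. The authors leave open whether one sequence is enough.

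\begin{thm}[One sequence suffices]\label{thm:single}
Every weak isomorphism between graphings is implemented by a single locally finite sequence of Whitney operations. The $2$-ended join is not needed.
\end{thm}

Since such sequences induce weak isomorphisms, it follows that the maps they implement are closed under composition and inversion.

\subsection{Hyperfiniteness determines cycles}

The step that leads to Theorem~\ref{thm:rigid} needs only weak $2$-connectivity. It was proved in \cite[Theorem 1.7]{BTT} for measure-preserving bijections between two weakly $2$-connected, infinitely-ended graphings.

\begin{thm}\label{thm:cycles}
Let $\cG_1$ be nowhere hyperfinite and weakly $2$-connected, and let $\fg$ be an $h$-isomorphism from $\cG_1$ to any measured graph $\cG_2$. Then $\cG_2$ is nowhere hyperfinite and weakly $2$-connected, and $\fg$ preserves cycles and components in both directions. If both graphs are graphings, then $\fg$ becomes a weak isomorphism once $\mu_1$ is multiplied by a positive function that is constant on components.
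\end{thm}

This yields a description of all $h$-isomorphisms between graphings. The \textbf{core} of a graphing $\cG$ is obtained by deleting its hyperfinite part, and then all vertices that lie in a finite component of $\cG-x$ for some vertex $x$.

\begin{cor}\label{cor:core}
A nonsingular edge bijection between two graphings is an $h$-isomorphism if and only if it maps core onto core and, after a componentwise rescaling of the measure, is implemented on the core by a locally finite sequence of finite twists.
\end{cor}

\subsection{Asymptotic rigidity for finite graph sequences}

Let $(G_n)$ and $(H_n)$ be finite graphs with uniformly bounded degrees and no isolated vertices, with $|V(G_n)|\to\infty$. A sequence of sets $F_n\subseteq E(G_n)$ is \textbf{hyperfinite} if for every $\eps>0$ there is a $K$ such that, for large $n$, deleting at most $\eps|E(G_n)|$ edges from $F_n$ leaves components of size at most $K$.

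\begin{cor}\label{cor:finite}
Suppose that every graphing that is a local limit of a subsequence of $(G_n)$ is nowhere hyperfinite and weakly $3$-connected. Let $f_n:E(G_n)\to E(H_n)$ be bijections such that $(F_n)$ is hyperfinite if and only if $(f_n(F_n))$ is. Then, for all but $o(|V(G_n)|)$ vertices $x$, the map $f_n$ takes the edges at $x$ onto the edges at a vertex of $H_n$.
\end{cor}

The hypothesis holds for $3$-connected expanders, and for the sequences considered in \cite[Theorem 1.8]{BTT}. That theorem also requires $f_n$ to preserve the matroid rank up to a sublinear error.

\subsection{Relation to previous work}

The closest work is \cite{BTT}, which addresses a question from \cite{BBLT}. Its arguments use infinitely-ended leafless subforests, and ours use no non-hyperfinite forests at all. Theorems~\ref{thm:rigid}, \ref{thm:general} and \ref{thm:cycles} are proved independently of its results, although the last step of Lemma~\ref{lem:pivotal} is borrowed from the proof of its Theorem 1.7. Theorem~\ref{thm:single} and Corollary~\ref{cor:core} do use its classification by twists, stated below as Theorem~\ref{thm:BTT}. The idea of interleaving splits and joins is suggested there for one-ended treeings. We classify by operations only for graphings, not for general measured graphs.

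For graphings, our main tool, Theorem~\ref{thm:retract}, is closely related to the one-ended spanning forests of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT} and the one-ended spanning trees of Tim\'ar \cite{Tim}. From the former we take the idea of chaining sparser and sparser sets by short paths, and from the latter that of nested connected sets of small measure. Without an invariant measure the weights along the paths must also be controlled. Lemma~\ref{lem:links} is a weighted form of the argument that hyperfinite relations have cost at most one \cite{Lev95}. For weights as a substitute for cardinality, see \cite{CTT}. The contraction in Subsection~\ref{subsec:wired} is modelled on the algebraic cycle matroid \cite{BD11}. Recognizing stars as non-separating cuts is a classical route to Whitney's theorem, and Thomassen \cite{Tho82} treated infinite graphs without a measure.

\subsection{Proof ideas}

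\noindent\textbf{Rigidity.} Let $B$ be a maximal hyperfinite edge set. Joining adjacent $B$-components on any non-null set destroys hyperfiniteness. We choose $B$ so that it can be withdrawn from any given finite set of vertices while its components stay connected. In the vacated space we route a path between two adjacent $B$-components through a prescribed edge. Hyperfiniteness then depends on that edge, unless the edge can be bypassed by a cycle. This detects cycles. The same paths, routed around a vertex $z$, show that the image of the star of $z$ cuts off a single vertex.

\medskip
\noindent\textbf{Classification.} We take the first graphing apart, twist its pieces, and assemble the second, all at the same time. Each join waits until both of its ends are in their final form, and a hyperfinite exhaustion keeps the moved parts finite.

\subsection*{Organization}
Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:retract} constructs $B$. Theorem~\ref{thm:cycles} is proved in Section~\ref{sec:cycles}, the rigidity theorems in Section~\ref{sec:rigid}, the classification in Section~\ref{sec:class}, and the finite application in Section~\ref{sec:finite}.

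\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and hyperfiniteness}

For an edge set $F$, let $V(F)$ be its set of endpoints, $R_F$ its connectedness relation on $X$, and $F[Y]$ the set of its edges with both ends in $Y$. A vertex outside $V(F)$ is an $F$-component by itself. The set of edges at $x$ is $\st(x)$. Choices from countable sets are made measurably by the Lusin--Novikov theorem, and ``first'' refers to a fixed Borel linear order.

The \emph{ambient relation} is $R_E$. When a nonsingular bijection $\fg:E_1\to E_2$ is given, it is instead the countable equivalence relation on $X_1\sqcup X_2$ generated by the two graphs and by relating the ends of $e$ to the ends of $\fg(e)$. Saturations of null sets under the ambient relation are null, and we discard them freely.

We use the following standard facts, for which see \cite{KM04,JKL02}. Every locally countable Borel graph is a countable union of matchings, and modulo null sets:
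\begin{enumerate}
\item[(H1)] Subrelations and increasing countable unions of hyperfinite relations are hyperfinite.
\item[(H2)] If $Y$ meets every class of $R$, then $R$ is hyperfinite if and only if $R|_Y$ is. In particular, relations with a transversal are hyperfinite.
\item[(H3)] A hyperfinite graph contains a forest with the same components.
\end{enumerate}

\subsection{Light and heavy sets}

The weights satisfy $w_x(z)=w_x(y)w_y(z)$ and the mass transport principle: for $g\ge0$ on $R_E$,
\[
\int\sum_y g(x,y)\,d\mu(x)=\int\sum_y g(y,x)\,w_x(y)\,d\mu(x).
\]
If $Y$ meets every $F$-component, let each vertex outside $Y$ choose an $F$-edge leading closer to $Y$. The chosen edges form a forest with exactly one point of $Y$ in each component. We call it a \emph{retraction forest}, and the resulting map $X\to Y$ a \emph{retraction}.

\begin{lem}\label{lem:light}
\begin{enumerate}
\item[(a)] A partial map $g$ on $X$ that moves points within their components has light fibres.
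\item[(b)] The light components of an edge set have a transversal.
\item[(c)] If $Y$ meets every component and $S$ is finite, then $Y$ meets every heavy component of $\cG-S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), mass transport gives $\int w_y(g^{-1}(y))\,d\mu(y)\le\mu(X)$. For (b), a light set has finitely many vertices of maximal weight, and we take the first. For (c), a component of $\cG-S$ that misses $Y$ is covered by the fibres of a retraction onto $Y$ that meet $S$. It is therefore light by (a).
\end{proof}

\subsection{Thinning and hitting sets}

By a \emph{family} we mean a Borel collection of finite configurations, each inside one ambient class, such that every point occurs in countably many of them. It is \emph{null} if its union is. The intersection graph of a family has a countable Borel colouring (see the proof of \cite[Lemma 7.3]{KM04}). So if we assign a finite set of vertices in its ambient class to each member of a non-null family, we can pass to a non-null subfamily for which these sets are pairwise disjoint. We call this \emph{thinning}.

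\begin{lem}\label{lem:sides}
Suppose that $\cG$ has heavy components but is not weakly $k$-connected. Then there is a non-null collection of pairs $(C,S)$ such that $1\le|S|<k$, the set $C$ is a light component of $\cG-S$ with neighbourhood $S$, and the sets $C\cup S$ are pairwise disjoint. If $U$ is the union of the sets $C$, then an edge set $F$ is hyperfinite if and only if $R_F|_{X\setminus U}$ is.
\end{lem}

\begin{proof}
Code each pair by $S$ and the first heaviest vertex of $C$. After thinning, the sets $S$ are disjoint and $w_s(C)\le M$ for a constant $M$, where $s$ is the first point of $S$. By mass transport, almost every vertex lies in finitely many of the sets $C$. Draw an arc from $(C,S)$ to $(C',S')$ if $S$ meets $C'$. Out-degrees are finite, so we can colour each pair by the first set in a countable separating algebra that contains it and none of its out-neighbours. Keep a non-null colour class. If two of its pairs had $C\cap C'\ne\emptyset$, then $C=C'$, since each of these connected sets avoids the neighbourhood of the other; hence $S=S'$. This proves disjointness. Finally, an $F$-component inside $U$ is light, so the last assertion follows from (H2).
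\end{proof}

\begin{lem}\label{lem:hit}
Let $\mu(X)=1$, $V\subseteq X$ and $L\ge1$. Suppose that some points $x\in V$ are assigned countable sets $N(x)\subseteq V$ with $x\in N(x)$ and $|N(x)|\ge L$. Then some $A\subseteq V$ with $\mu(A)\le3L^{-1/2}$ meets all of these sets.
\end{lem}

\begin{proof}
Put $p=L^{-1/2}$. Take a finite partition of $V$ so fine that $N(x)$ meets at least $L$ parts, except for a set of $x$ of measure at most $p$. Select each part independently with probability $p$. Let $A$ consist of the selected parts and of all $x$ for which $N(x)$ misses them. The expected measure of $A$ is at most $p+p+e^{-pL}\le3p$.
\end{proof}

\section{Retractable hyperfinite subgraphs}\label{sec:retract}

In this section we normalize $\mu(X)=1$.

\begin{defn}
An edge set $B$ is \textbf{retractable} if all $B$-components are heavy and there are sets $Y_1\supseteq Y_2\supseteq\cdots$ with null intersection, each of which meets every $B$-component in a nonempty $B$-connected set.
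\end{defn}

\begin{thm}\label{thm:retract}
Every nowhere hyperfinite measured graph has a maximal hyperfinite edge set that is retractable.
\end{thm}

We first find some retractable hyperfinite set, and then show that all its hyperfinite supersets are retractable.

\subsection{Exponential growth at bounded weight}

\begin{lem}\label{lem:growth}
If $\cG$ is not hyperfinite, then there are a non-null set $V$, a bounded-degree edge set $E_0\subseteq E[V]$, and constants $K,\lambda>1$ with the following property. Call a path in $E_0$ \emph{level} if $w_u(v)\le K$ for any two of its vertices $u,v$. Then, for all $x\in V$ and $r\ge0$, at least $\lambda^r$ vertices can be reached from $x$ by level paths of length at most $r$, where $r$ is an integer.
\end{lem}

\begin{proof}
By (H1), some finite union $D\subseteq E$ of matchings is not hyperfinite. Its Maharam extension $\tilde D$ is the graph on $X\times\R$ that joins $(x,t)$ to $(y,t+\log w_x(y))$ for $xy\in D$. It preserves the measure $\tilde\mu=\mu\otimes e^{-t}dt$, and each of its components projects isomorphically onto a $D$-component.

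We recall why $\tilde D$ is not hyperfinite. Suppose that finite relations $Q_n$ increase to $R_{\tilde D}$. Let $p^n_{x,t}$ be the uniform distribution on the projection of the $Q_n$-class of $(x,t)$, and let $p^{m,n}_x$ be its average over $t\in[-m,m]$. For almost every $(x,y)\in R_D$,
\[
\limsup_{n\to\infty}\|p^{m,n}_x-p^{m,n}_y\|_1\le|\log w_x(y)|/m.
\]
A diagonal sequence gives probability vectors $p^j_x$ on the $D$-component of $x$ with $\|p^j_x-p^j_y\|_1\to0$ almost everywhere. Thus $R_D$ is amenable, and hence hyperfinite by the Connes--Feldman--Weiss theorem \cite{CFW81}, a contradiction.

By (H1), the graphing induced by $\tilde D$ on some $X\times[-k,k]$ is not hyperfinite. Elek's theorem (\cite{Ele12}; see \cite[Theorem 1.1]{CGMT}) says that a non-hyperfinite graphing has a non-null induced subgraph $U$ and a constant $c>0$ such that $\tilde\mu(\partial A)\ge c\tilde\mu(A)$ for all $A\subseteq U$ inducing finite components. Here $\partial A$ is the outer vertex boundary in $U$. It follows that $|\partial C|\ge c|C|$ for almost all finite connected $C\subseteq U$: otherwise, thin the exceptions so that the sets $C\cup\partial C$ are disjoint, and let $A$ be their union. So balls of radius $r$ in $U$ have at least $(1+c)^r$ points.

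Let $V$ be the set of $x$ whose section $U_x\subseteq\R$ has positive Lebesgue measure. The set $U\setminus(V\times\R)$ is null, and so is its saturation. Hence almost every $x\in V$ has a lift in $U$ whose component in $U$ has the above growth and projects into $V$. Take $E_0=D[V]$, $K=e^{2k}$ and $\lambda=1+c$.
\end{proof}

\subsection{Constructing a retractable subgraph}

\begin{lem}\label{lem:exists}
Every nowhere hyperfinite measured graph has a retractable hyperfinite edge set.
\end{lem}

\begin{proof}
By exhaustion, it is enough to construct one on a non-null union of components. Take $V,E_0,K,\lambda$ from Lemma~\ref{lem:growth}, and put $\eps_n=3\lambda^{-n^2/2}$. Lemma~\ref{lem:hit} gives sets $A_n'\subseteq V$ with $\mu(A'_n)\le\eps_n$ such that every point of $V$ has a level path of length at most $n^2$ to $A_n'$. We recursively enlarge them to sets $A_n\subseteq V$ with $\mu(A_n)\le2\eps_n$, starting from $A_1=A_1'$.

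\textbf{The recursive step.} For $a\in A_n$ choose a level path $\gamma_a$ of length at most $(n+1)^2$ from $a$ to $A'_{n+1}$. Let $U_n$ be the set of vertices on these paths. By mass transport,
\begin{equation}\label{eq:Un}
\mu(U_n)\le\int_{A_n}w_a(V(\gamma_a))\,d\mu(a)\le2K\big((n+1)^2+1\big)\eps_n,
\end{equation}
where $V(\gamma_a)$ includes $a$ even if the path is trivial. Order the points of $A_n$ in each component by weight, breaking ties by the fixed linear order. A vertex $x\in U_n$ lies on finitely many of the paths; let $a(x)$ be the largest $a$ with $x\in\gamma_a$. For $x\in U_n\setminus A'_{n+1}$, let $f_n(x)$ be the successor of $x$ on $\gamma_{a(x)}$.

Then $a(f_n(x))\ge a(x)$. Consequently $f_n$ has no periodic points, since a periodic orbit would move forward along a single path. Moreover, if $y$ is on the forward orbit of $x$, then
\begin{equation}\label{eq:drift}
w_x(y)=w_x(a(x))\;w_{a(x)}(a(y))\;w_{a(y)}(y)\ge K^{-2}.
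\end{equation}
Forward orbits that never reach $A'_{n+1}$ are infinite. By Lemma~\ref{lem:hit}, a subset of $U_n$ of measure at most $\eps_{n+1}$ meets all of them. Add it to $A'_{n+1}$ to form $A_{n+1}$. Now every forward $f_n$-orbit meets $A_{n+1}\subseteq U_{n+1}$.

\textbf{The graph.} Put $W_n=\bigcup_{m\ge n}U_m$. By \eqref{eq:Un}, $K^{2n}\mu(W_n)\to0$, so we may assume $\bigcap_nW_n=\emptyset$. The set $W_1$ is non-null, because $A_1$ can be reached from all of $V$. Define $f=f_n$ on $W_n\setminus W_{n+1}$, and let $T$ consist of the edges $xf(x)$ for $x\in W_1$. We have $f(W_n)\subseteq W_n$, and every forward $f$-orbit enters $W_n$. Hence $W_n$ meets every $T$-component in $W_1$ in a nonempty connected set. Let $r_n(x)$ be the first point of $W_n$ on the orbit of $x$. The relations $r_n(x)=r_n(y)$ have transversals and increase to $R_T|_{W_1}$, so $T$ is hyperfinite.

\textbf{The components are heavy.} By \eqref{eq:drift}, $w_x(r_n(x))\ge K^{-2n}$. For $x\in W_1$ let $[x]$ be its $T$-component, put $m(x)=w_x([x])$, and let $L=\{x\in W_1:m(x)<\infty\}$. Let each point of $L\cap W_n$ spread unit mass over its $T$-component in proportion to the weights. Mass transport gives
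\[
\mu(L\cap W_n)=\int_L\frac{w_x([x]\cap W_n)}{m(x)}\,d\mu(x)\ge K^{-2n}\int_L\frac{d\mu(x)}{m(x)}.
\]
Letting $n\to\infty$ shows that $L$ is null.

Finally, add to $T$ a retraction forest onto $W_1$ in the $\cG$-components that meet $W_1$. The result is hyperfinite by (H2), and it is retractable with the same sets $W_n$.
\end{proof}

\subsection{Hyperfinite extensions}

\begin{lem}\label{lem:links}
Let $T$ and $A$ be graphs on $X$ contained in $R_E$. Suppose that $T\cup A$ is hyperfinite and that every $T$-component meeting $V(A)$ is heavy. For every $\delta>0$ there is an $A'\subseteq A$ with $\mu(V(A'))<\delta$ and $R_{T\cup A'}=R_{T\cup A}$.
\end{lem}

\begin{proof}
Write $A$ as a countable union of matchings and treat the $i$th with $2^{-i}\delta$. We may thus assume that $A$ is a matching. Let finite relations $Q_k$ increase to $R_{T\cup A}$, and put $S_k=R_T\cap Q_k$. Consider the multigraph whose vertices are the $S_k$-classes and whose edges are the edges of $A$ that lie in $Q_k$. Its components are finite. Choose a rooted spanning tree in each, and let $A_k\subseteq A$ be their union. Let $Z_k$ contain, for each edge of $A_k$, its endpoint in the class farther from the root.

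The set $Z_k$ has at most one point in each $S_k$-class, so $\int_{Z_k}w_x([x]_{S_k})\,d\mu\le1$. On $V(A)$ the integrand increases to infinity with $k$, and therefore $\mu(Z_k)\to0$. The matching $A$ is a nonsingular involution, so also $\mu(V(A_k))\to0$. The ends of each edge of $A$ are connected in $T\cup A_k$ for all large $k$. Take $A'$ to be the union of the $A_k$ along a sufficiently sparse subsequence.
\end{proof}

\begin{cor}\label{cor:twoheavy}
If $F'$ is a hyperfinite forest and $F\subseteq F'$, then no $F'$-component contains two heavy $F$-components.
\end{cor}

\begin{proof}
Let $H$ be the union of the heavy $F$-components, and restrict to the $F'$-components that meet $H$. Let $T$ be the union of $F[H]$ and a retraction forest of $F'$ onto $H$. Every $T$-component contains exactly one heavy $F$-component. Apply Lemma~\ref{lem:links} to $A=F'\setminus T$. Since $F'$ is a forest, necessarily $A'=A$. As $\delta$ is arbitrary, $A$ is null.
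\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $T$ be hyperfinite and retractable, with sets $W_n$. By (H1) and exhaustion, $T$ lies in a maximal hyperfinite edge set $B$, whose components are then heavy. Fix $n$ and a retraction $r:X\to W_n$ along $T$. Let $A$ consist of the pairs $r(x)r(y)$, where $xy\in B$ joins different $T$-components. Then $R_{T\cup A}=R_B$. Since $r_*\mu\ll\mu$, Lemma~\ref{lem:links} gives $A'\subseteq A$ with $R_{T\cup A'}=R_B$ and $\mu(r^{-1}(V(A')))<2^{-n}$. Put
\[
Y_n'=W_n\cup r^{-1}(V(A')).
\]
The fibres of $r$ are $T$-connected, the trace of each $T$-component on $W_n$ is $T$-connected, and each pair in $A'$ is realized by a $B$-edge between two fibres contained in $Y'_n$. So $Y_n'$ meets each $B$-component in a nonempty $B$-connected set. Any two of the sets $Y_m'$ intersect in every $B$-component, because the $W_m$ are nested. Hence the sets $Y_n=\bigcup_{m\ge n}Y_m'$ have the same property, and $\mu(Y_n)\le\mu(W_n)+2^{1-n}\to0$.
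\end{proof}

\section{Hyperfiniteness determines cycles}\label{sec:cycles}

\subsection{Routing paths through a given edge}

Let $\cG$ be nowhere hyperfinite, and fix $B$ and $(Y_n)$ as in Theorem~\ref{thm:retract}. We assume $\bigcap_nY_n=\emptyset$ and write $B_n=B[Y_n]$. Call the $B$-components \emph{regions}. Every component of $\cG$ contains at least two regions, since $\cG$ is nowhere hyperfinite. A \emph{$Y_n$-path} has both ends, but no inner vertex, in $Y_n$. It is \emph{crossing} if its ends lie in different regions, and \emph{critical} if moreover some edge of $\cG$ joins these two regions.

\begin{lem}\label{lem:critical}
If $\cQ$ is a non-null family of critical $Y_n$-paths, then $B_n\cup\bigcup\cQ$ is not hyperfinite.
\end{lem}

\begin{proof}
For each $Q\in\cQ$ choose an edge joining the regions of its ends. The chosen edges form a non-null set $D$ disjoint from $B$, so $B\cup D$ is not hyperfinite. By (H2), neither is $R_{B\cup D}|_{Y_n}$. This relation is contained in the connectedness relation of $B_n\cup\bigcup\cQ$, because the trace of each region on $Y_n$ is $B_n$-connected.
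\end{proof}

\begin{lem}\label{lem:route}
Let $d$ be an edge of $\cG$.
\begin{enumerate}
\item[(a)] If $\cG$ is weakly $2$-connected, then $d$ lies on a critical $Y_n$-path for all large $n$.
\item[(b)] If $\cG$ is weakly $3$-connected and $z$ is a vertex in the component of $d$ but not on $d$, then $d$ lies on a crossing $Y_n$-path avoiding $z$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
In each region $\tau$ fix a ray that has a tail in every $Y_n$. To get one, pick $y_n\in\tau\cap Y_n$, join $y_n$ to $y_{n+1}$ within $\tau\cap Y_n$, and erase loops. If $S$ is finite, then the sets $\tau\cap Y_n$ with $Y_n\cap S=\emptyset$ all lie in one component of $\cG-S$. We say that $\tau$ \emph{lives} there. By Lemma~\ref{lem:light}(c), some region lives in every heavy component of $\cG-S$.

Put $Z=\emptyset$ in case (a) and $Z=\{z\}$ in case (b). Let $C$ be the component of $\cG-Z$ containing $d$, and let $\cT$ be the nonempty set of regions living in $C$. We claim that $|\cT|\ge2$. This is clear in case (a). In case (b), suppose $\cT=\{\tau\}$, and take $n$ with $z\notin Y_n$. Then $z$ separates $\tau\cap Y_n$ from the rest of $Y_n$ in its component, and that rest is nonempty. The vertices outside $Y_n$ with this property all lie on any fixed path between the two sets. They therefore form a finite nonempty set that depends only on $\tau$ and $n$. Map $\tau$ to its first element. Since regions are heavy, Lemma~\ref{lem:light}(a) shows that such regions cover a null set, which we discard.

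Call two distinct regions in $\cT$ an \emph{admissible pair} if they are adjacent in case (a), and always in case (b). The admissible pairs form a connected graph on $\cT$. For each such pair choose a double ray in $C$ that consists of tails of the two fixed rays and a finite path between them.

Let $H$ be the block of $C$ containing $d$. We claim that one of these double rays uses an edge of $H$. Otherwise each lies in a component of $C-E(H)$. Double rays with a region in common have a common tail, so all of them lie in the same component $C'$. It contains exactly one vertex $v$ of $H$, and $v$ separates $C'-v$ from $H-v$ in $C$. So no region lives in the component of $\cG-(Z\cup\{v\})$ that contains $H-v$. But this component is heavy by weak connectivity, a contradiction.

Take such a double ray $D$. If $d\notin D$, choose a cycle in $H$ through $d$ and an edge of $D$. This cycle has an arc that contains $d$, has two distinct ends on $D$, and has no inner vertex on $D$. Replace the segment of $D$ between these ends by the arc. We now have a double ray in $C$ through $d$ whose tails belong to the rays of an admissible pair. For large $n$, the set $Y_n$ misses $d$ and the finite part between these tails. Walk from $d$ in both directions until reaching $Y_n$ to obtain the required path.
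\end{proof}

\begin{lem}\label{lem:pivotal}
Let $\cG$ be nowhere hyperfinite and weakly $2$-connected, and let $\cP$ be a non-null family of nonempty finite forests. After passing to a non-null subfamily, there are edges $d_P\in P$ and a hyperfinite set $A$ containing every $P\setminus\{d_P\}$ such that $A\cup\{d_P:P\in\cP\}$ is not hyperfinite.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:route}(a), we may pass to a subfamily and fix $n$ so that each $P$ is disjoint from $Y_n$ and shares an edge with a critical $Y_n$-path $Q_P$. Extend $P$ to a maximal forest $F_P$ in $P\cup Q_P$. It contains a path $Q_P'$ between the ends of $Q_P$, which is again a critical $Y_n$-path. This path has an edge $d_P\in P$, since otherwise it would be contained in $Q_P\setminus P$, and hence equal to $Q_P$.

Thin the family so that the forests $F_P$ are vertex-disjoint, and put $A=B_n\cup\bigcup_P(F_P\setminus\{d_P\})$. Each component of $F_P\setminus\{d_P\}$ has at most one vertex in $Y_n$. So $R_A$ agrees with $R_{B_n}$ on $Y_n$, and its classes that miss $Y_n$ are finite. Thus $A$ is hyperfinite. Adding the edges $d_P$ completes the paths $Q'_P$, and Lemma~\ref{lem:critical} applies.
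\end{proof}

\subsection{Contracting a forest}\label{subsec:wired}

For a hyperfinite forest $F$, let $\cG/F$ be the multigraph with edge set $E\setminus F$ obtained by contracting each light $F$-component to a vertex, and all heavy $F$-components together to a single vertex $\infty$. Loops and pairs of parallel edges count as cycles. A cycle of $\cG/F$ visits $\infty$ at most once, so its edges lie in one component of $\cG$.

\begin{lem}\label{lem:wired}
Let $\fg$ be an $h$-isomorphism that preserves cycles in both directions, and let $F\subseteq E_1$ be a hyperfinite forest. Then $\fg$ maps the cycles of $\cG_1/F$ exactly to the cycles of $\cG_2/\fg(F)$.
\end{lem}

\begin{proof}
By symmetry, and since no cycle properly contains another, it suffices to show that the image of a cycle contains a cycle. Suppose that a non-null family of cycles of $\cG_1/F$ has acyclic images. Using a transversal of the light $\fg(F)$-components, thin the family so that distinct images share no vertex of $\cG_2/\fg(F)$ other than $\infty$. Let $D$ be its union. Then $\fg(D)$ is a forest in $\cG_2/\fg(F)$.

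Hence $\fg(F\cup D)$ is a forest in $\cG_2$. Each of its components either contains exactly one heavy $\fg(F)$-component or is a finite union of light ones. By (H2), it is hyperfinite. So $F\cup D$ is a hyperfinite forest too. However, a cycle of $\cG_1/F$, together with $F$, contains either a cycle of $\cG_1$ or a path between two heavy $F$-components. This contradicts Corollary~\ref{cor:twoheavy}.
\end{proof}

In the setting of the previous subsection, choose by (H3) a forest $F_n\subseteq B_n$ with the same components as $B_n$. The trace of a region on $Y_n$ is heavy: otherwise, mapping the region to the first heaviest point of its trace would contradict Lemma~\ref{lem:light}(a). So $\cG/F_n$ arises from $\cG$ by deleting $F_n$ and identifying $Y_n$ to $\infty$. If $\cG$ is weakly $2$-connected, then
\begin{equation}\label{eq:wedge}
\text{any two edges at a vertex $z\notin Y_n$ lie on a common cycle of $\cG/F_n$.}
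\end{equation}
Indeed, by Lemma~\ref{lem:light}(c), their other endpoints are both connected to $\infty$ in $(\cG/F_n)-z$.

\subsection{Proof of Theorem~\ref{thm:cycles}}

\textbf{The target graph.} Suppose that $\cG_2$ has a non-null hyperfinite part, and let $D$ be its edge set. Or suppose that it has none but is not weakly $2$-connected. Its components are then heavy, and we let $D$ be the set of edges meeting the sets $C$ of Lemma~\ref{lem:sides}, with $k=2$. In both cases $D$ is non-null, and $A\cup D$ is hyperfinite whenever $A$ is. In the second case this holds because $R_A$ and $R_{A\cup D}$ agree outside the sets $C$. The set $\fg^{-1}(D)$ inherits this property, which contradicts Lemma~\ref{lem:pivotal} applied to its single edges. So $\cG_2$ is nowhere hyperfinite and weakly $2$-connected, and the roles of the two graphs are symmetric.

\textbf{Cycles.} Suppose that a non-null family of cycles of $\cG_1$ has acyclic images $P$. Apply Lemma~\ref{lem:pivotal} to these images. The hyperfinite set $\fg^{-1}(A)$ contains all but possibly one edge of each remaining cycle. Adding the edges $\fg^{-1}(d_P)$ does not change its components, so the result is hyperfinite. Its image is not, a contradiction. Thus images and preimages of cycles contain cycles, and so they are cycles.

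\textbf{Components.} By \eqref{eq:wedge} and Lemma~\ref{lem:wired}, two adjacent edges of $\cG_1$ are mapped into one component of $\cG_2$. The same holds for $\fg^{-1}$, so components correspond to components.

\textbf{Measure.} Suppose that both graphs are graphings, with edge measures $\eta_1$ and $\eta_2$. A partial bijection of $E_1$ that moves edges within their components preserves $\eta_1$. By the previous step, it also preserves $\eta_2\circ\fg$. Hence the density $g=d(\eta_2\circ\fg)/d\eta_1$ is constant on components, and $\fg$ is a weak isomorphism from $(X_1,E_1,g\mu_1)$. \qed

\section{Measurable Whitney rigidity}\label{sec:rigid}

We use the elementary fact that, in any multigraph, an edge set is the edge boundary of a set of vertices if and only if it meets every cycle in an even number of edges.

\subsection{Proof of Theorem~\ref{thm:rigid}}

\textbf{(1) implies (2).} Let $\fg:E_1\to E_2$ be an $h$-isomorphism. It preserves cycles and components by Theorem~\ref{thm:cycles}. Take $B$, $Y_n$ and $F_n$ in $\cG_1$ as in Section~\ref{sec:cycles}. Fix a vertex $z$ and an $m$ with $z\notin Y_m$, and work in the component of $z$ and its image.

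The set $\st(z)$ meets every cycle of $\cG_1/F_m$ evenly. By Lemma~\ref{lem:wired}, $\fg(\st(z))$ is the boundary of a set of vertices of $\cG_2/\fg(F_m)$, which we may take not to contain $\infty$. In other words, it is the edge boundary in $\cG_2$ of a union $W$ of light $\fg(F_m)$-components.

We claim that $\fg(d)$ does not meet $W$ for any edge $d\notin\st(z)$. By Lemma~\ref{lem:route}(b), there are $n\ge m$ and a crossing $Y_n$-path $Q$ through $d$ that avoids $z$. Then $Q$ is a cycle of $\cG_1/F_n$, while $Q\cup F_n$ is acyclic in $\cG_1$. So $\fg(Q)$ is a cycle of $\cG_2/\fg(F_n)$, while $\fg(Q\cup F_n)$ is acyclic in $\cG_2$. This forces $\fg(Q)$ to pass through $\infty$. Thus $\fg(d)$ is connected within $\fg(Q\cup F_n)$ to a heavy $\fg(F_n)$-component.

Every edge of $F_n$ belongs to $F_m$ or closes a cycle with $F_m$, and $\fg$ preserves cycles. So this heavy component is contained in a $\fg(F_m)$-component, which is heavy and hence disjoint from $W$. Since $Q\cup F_n$ contains no edge at $z$, its image does not cross the boundary of $W$. Both ends of $\fg(d)$ therefore lie outside $W$, as claimed.

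Thus the edges meeting $W$ are exactly those of $\fg(\st(z))$, and each has one end in $W$. Let $e,f\in\st(z)$ be distinct, and let $u$ be the end of $\fg(e)$ in $W$. No edge of $\fg(F_m)$ meets $u$, so $u$ is itself a vertex of $\cG_2/\fg(F_m)$. By \eqref{eq:wedge}, some cycle of $\cG_1/F_m$ contains $e$ and $f$, and it contains no other edge at $z$. Its image has a second edge at $u$, which can only be $\fg(f)$. Hence $\fg(\st(z))=\st(u)$.

Define $h(z)=u$. Degrees in $\cG_1$ are at least $3$, so $u$ is unique, $h$ is Borel, and distinct vertices have distinct images. It follows that $\fg(xy)=h(x)h(y)$. The map $h$ is onto because $\cG_2$ has no isolated vertices. It is nonsingular because a set of vertices is null exactly when the set of edges meeting it is.

\medskip
\textbf{(2) implies (1).} Suppose that the hyperfinite part of $\cG_1$ is non-null. Its edges, with their null sets, form a standard non-atomic measure class. So we can map them nonsingularly onto a disjoint union of single edges, and also onto a disjoint union of paths of length two. Extended by the identity on the other components, both maps are $h$-isomorphisms. They cannot both be induced by isomorphisms.

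Now suppose that $\cG_1$ is nowhere hyperfinite but not weakly $3$-connected. Take the pairs $(C,S)$ and their union $U$ from Lemma~\ref{lem:sides}, with $k=3$. If $S=\{u\}$, replace $u$ by a new copy on all edges going to $C$. If $S=\{u,v\}$, exchange $u$ and $v$ on all edges going to $C$. This gives a measured graph, in which the copies carry a copy of the measure. For any edge set $F$, the relation $R_F$ on the old vertices outside $U$ is unchanged, and the classes that miss these vertices have a transversal. So the natural edge bijection is an $h$-isomorphism. Since components are heavy, some $u\in S$ has a neighbour $x\notin C\cup S$, and it also has a neighbour $c\in C$. The edges $ux$ and $uc$ have disjoint images, so the bijection is not induced by an isomorphism. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

We first construct a map $h:X_1\to X_2$ with $\fg(xy)=h(x)h(y)$. On the complement of the hyperfinite part, apply Theorem~\ref{thm:rigid} to the restriction of $\fg$ and the graph spanned by its image.

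On a $3$-connected component $C$ we use the classical argument. For a vertex $z$, the set $\fg(\st(z))$ is the boundary of a vertex set $W$ in the graph $\fg(C)$. Any two edges of $C-z$ lie on a common cycle of $C-z$. So their images all lie on the same side, say outside $W$. Any two edges at $z$ lie on a common cycle, and as in the previous proof their images have the same end in $W$. Call this vertex $h(z)$.

The map $h$ is Borel, onto and countable-to-one, and images and preimages of null sets are null. Suppose it is not injective modulo null sets. Then there is a non-null matching $M$ of pairs $xy$ with $h(x)=h(y)$. Choose a hyperfinite forest $F\subseteq E_1$ all of whose components are heavy, using (H3) on the hyperfinite part and Lemma~\ref{lem:exists} with (H3) elsewhere. The measured graph $F\cup M$ is acyclic, since a cycle in it would map to a nonempty closed trail in the forest $\fg(F)$. Its connectedness relation is contained in the pullback of $R_{\fg(F)}$ under $h$. This pullback is hyperfinite, by (H2) applied to a section of $h$. So $F\cup M$ is a hyperfinite forest, and the edges of $M$ contradict Corollary~\ref{cor:twoheavy}. \qed

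\section{Classification by measurable Whitney operations}\label{sec:class}

\subsection{Operations and pieces}

We recall the operations of \cite[Section 5.1]{BTT}. Each is performed on a Borel union of components of a graphing, at all the chosen places at once.
\begin{itemize}
\item A \emph{finite split} detaches, at each vertex $x$ of a set of cut vertices, one finite component of $\cG-x$ together with a new copy of $x$. The detached component must contain no vertex of the set. A \emph{finite join} is the reverse: a collection of finite components, each with a marked vertex, is glued to distinct vertices outside the collection by a measure-preserving map.
\item A \emph{$2$-ended split} cuts $2$-ended components into finite ones, at a set of vertices each of which separates the two ends. A \emph{$2$-ended join} is the reverse.
\item A \emph{finite twist} exchanges $x$ and $y$ on the edges going to one finite component of $\cG-\{x,y\}$, for a family of cut pairs $\{x,y\}$. The twisted components must contain no vertex of these pairs. A \emph{$2$-ended twist} does the same with an infinite side, for a non-crossing family of pairs that separate the two ends of $2$-ended components.
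\end{itemize}
A locally finite sequence \emph{implements} $\fg$ if the limit graphing, in which each edge has its eventual endpoints, is carried to $\cG_2$ by a measure-preserving isomorphism inducing $\fg$.

Call a graphing \emph{reduced} if its components with at most two ends have no cut vertex and its infinitely-ended components are weakly $2$-connected.

\begin{thm}[{\cite[Lemma 5.6; Theorem 4.17, Corollary 4.19, Theorems 5.8 and 5.9]{BTT}}]\label{thm:BTT}
Locally finite sequences of Whitney operations induce weak isomorphisms. A weak isomorphism between reduced graphings preserves components and their numbers of ends, and is implemented by a locally finite sequence of finite and $2$-ended twists.
\end{thm}

We divide each component into \emph{pieces}. If it has at most two ends, the pieces are its blocks. Otherwise they are the union of all its double rays and the blocks outside this union. By \cite[Lemma 2.13]{BTT}, this union is connected, weakly $2$-connected and infinitely-ended, and the rest of the component consists of finite graphs attached to it at single vertices. If a $2$-ended component has a vertex separating its ends, then by mass transport it has such vertices arbitrarily far in both directions, and all its blocks are finite. So almost every component is of one of two types:
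\begin{enumerate}
\item[(I)] it has exactly one infinite piece, to which finite graphs are attached at single vertices;
\item[(II)] all its pieces are finite blocks, and its block tree has at most two ends.
\end{enumerate}
The disjoint union $\cG'$ of the pieces of $\cG$ is a reduced graphing.

\begin{lem}\label{lem:split}
There is a locally finite sequence of splits from $\cG$ to $\cG'$, arranged in rounds of two operations, in which every finite piece becomes a component after finitely many rounds. Components of type (I) undergo only finite splits.
\end{lem}

\begin{proof}
In each round, first detach, at every cut vertex $x$, the first finite piece whose only cut vertex is $x$, if there is one. Then split the $2$-ended components at all vertices whose removal leaves exactly two components, both infinite. A split lowers the degree of the vertex it affects, so the sequence is locally finite.

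For a vertex $x$ in an infinite component, the finite branches at $x$ lose at least one piece in each round, until none is left. In a component of type (I), or a one-ended component of type (II), each finite piece lies in a finite branch. In a $2$-ended component of type (II), some vertex separating the ends eventually has no finite branch. The second operation then applies, and by mass transport it leaves only finite components. Finally, a finite component with several pieces loses one in each round.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

By Lemma~\ref{lem:split} and Theorem~\ref{thm:BTT}, $\fg$ is a weak isomorphism from $\cG_1'$ to $\cG_2'$. So the two graphings have the same pieces, as edge sets, and $\fg$ is implemented by a locally finite sequence of twists $\tau_1,\tau_2,\dots$ of $\cG_1'$. Twists do not change the vertex set $X'$, and we identify $\cG_2'$ with their limit on $X'$. Each vertex of $\cG_2$ is then a finite subset of $X'$. Connect the points of each such subset by a path of auxiliary edges, called \emph{pins}. Contracting all pins turns $\cG_2'$ into $\cG_2$.

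Let a \emph{node} be either a finite piece or a single vertex of an infinite piece. The pins form a locally finite, measure-preserving graph $\Gamma$ on the nodes. It is a forest, since every cycle of $\cG_2$ lies in one piece. Within a $\cG_2$-component of type (I), every component of $\Gamma$ is finite and contains exactly one node that is a vertex. Within a component of type (II), $\Gamma$ is a tree with at most two ends, all of whose nodes are finite pieces. A measure-preserving forest whose components have at most two ends is hyperfinite \cite{Ada90}. So $\Gamma$ is an increasing union of subforests $\Gamma_n$ with finite components.

\textbf{The schedule.} Starting from $\cG_1$, we perform rounds $n=1,2,\dots$. Call a node \emph{ready} once all the splits and twists of Steps 1 and 2 below that affect it have been performed. These are finite in number and scheduled in advance, so each node is ready after finitely many rounds.
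\begin{enumerate}
\item Perform round $n$ of Lemma~\ref{lem:split} for $\cG_1$.
\item Apply $\tau_n$ to the infinite pieces. Apply $\tau_{n-r}$ to each finite piece that became a component in round $r<n$, where $r=0$ for the finite pieces that are components of $\cG_1$.
\item Call a pin \emph{due} if it lies in $\Gamma_n$, has not been contracted, and joins two ready nodes. List the due pins in each component of $\Gamma_n$. For $i=1,\dots,N_n$ in turn, contract the $i$th pin of every list. Choose $N_n$ so large that the remaining due pins have measure less than $2^{-n}$.
\end{enumerate}

\textbf{The steps are Whitney operations.} We check this inductively, together with the property that each infinite piece has only finite graphs attached to it, each at a single vertex.

Joins involve only ready nodes, and a finite piece is not twisted before it is detached. So the finite pieces still waiting to be detached are as in Lemma~\ref{lem:split}, and Step 1 can be carried out.

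In Step 2, a finite piece that still needs a twist is a whole component. The twists of all such pieces together form one finite twist. On an infinite piece, we let the attached finite graphs stay at their vertices. A finite component of a cut is then enlarged by finitely many finite graphs, so a finite twist remains a finite twist. Finite attachments do not change the ends or the pairs that separate them, so a $2$-ended twist remains a $2$-ended twist.

In Step 3, let $\pi$ be the $i$th due pin of a component $K$ of $\Gamma_n$. At most one node of $K$ is a vertex, so we can choose a side of $K-\pi$ that consists of finite pieces. All pins contracted so far lie in $\Gamma_n$. Hence the current component at that end of $\pi$ is a union of ready finite pieces from this side. It is finite, and contracting $\pi$ glues it to a vertex from the other side. For different $K$, the moved components are distinct, and the target vertices are distinct and lie on no moved component. The gluing preserves measure because $\cG_2$ is a graphing. So each value of $i$ gives one finite join. Every vertex receives at most one finite graph in a join, which maintains the inductive property.

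\textbf{The limit.} Each round consists of finitely many operations, so the rounds concatenate to a single sequence. A pin that is never contracted is due and left over in all late rounds, so such pins form a null set. A point of $X'$ is affected finitely often before its node is ready. Afterwards it is affected only by the finitely many pins at its vertex of $\cG_2$. So the sequence is locally finite. In the limit all pieces have been separated, all twists performed and all pins contracted. The sequence therefore implements $\fg$, and it contains no $2$-ended join. \qed

\subsection{Proof of Corollary~\ref{cor:core}}

Components of type (II) and $2$-ended components belong to the hyperfinite part. So the core of a graphing is the union of the infinite pieces outside the hyperfinite part. It is reduced, weakly $2$-connected and nowhere hyperfinite, and it has no $2$-ended component. By (H2), an edge set is hyperfinite if and only if its intersection with the core is. Together with Theorem~\ref{thm:BTT}, this proves sufficiency.

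Conversely, by Lemma~\ref{lem:pivotal}, an edge set $D$ has null intersection with the core if and only if $A\cup D$ is hyperfinite for every hyperfinite $A$. So an $h$-isomorphism maps core onto core. By Theorem~\ref{thm:cycles}, its restriction is a weak isomorphism after rescaling. Theorem~\ref{thm:BTT} implements it by twists, none of which is $2$-ended. \qed

\section{Asymptotic Whitney rigidity for finite graphs}\label{sec:finite}

We use Schramm's theorem in the following form: a locally convergent bounded-degree sequence is hyperfinite if and only if a graphing representing its limit is hyperfinite (\cite{Sch08}; see \cite[Chapter 21]{Lov12}).

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $J_n$ be the graph on $V(G_n)\sqcup E(G_n)\sqcup V(H_n)$ in which $e$ is joined to the ends of $e$ and to the ends of $f_n(e)$. Colour its vertices by these three classes. If the conclusion fails, pass to a subsequence on which it fails for a proportion of vertices bounded away from zero and on which $J_n$ converges locally. Represent the limit by its Bernoulli graphing $\cJ$, in which the vertices carry independent uniform labels \cite[Chapter 18]{Lov12}. Then $\cJ$ encodes graphings $\cG_1$ and $\cG_2$, which are local limits of $(G_n)$ and $(H_n)$, and a nonsingular bijection $\fg:E_1\to E_2$.

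Let $F\subseteq E_1$ be Borel. It can be approximated in measure by sets that are determined by labelled neighbourhoods of bounded radius in $\cJ$. Evaluate these rules on $J_n$ with independent random labels, and diagonalize. This gives sets $F_n\subseteq E(G_n)$ such that $(J_n,F_n)$ converges locally to $(\cJ,F)$. Put $F_n=\emptyset$ outside the subsequence. By Schramm's theorem, $F$ is hyperfinite if and only if $(F_n)$ is, and $\fg(F)$ is hyperfinite if and only if $(f_n(F_n))$ is. So $\fg$ is an $h$-isomorphism, and by Theorem~\ref{thm:rigid} it maps almost every star onto a star. Whether a star is mapped onto a star can be read off from a bounded neighbourhood in $J_n$. This contradicts the choice of the subsequence.
\end{proof}

\end{document}
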